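\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Uniform Random Chowla and Goldbach Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

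\begin{document}

\begin{abstract}
We prove that a Steinhaus or Rademacher random multiplicative function $f$ almost surely satisfies
\[
\sum_{n\le N}f(P(n))\ll\sqrt{N\log\bigl(H(P)\log N\bigr)}
\]
simultaneously for all $N$ and all non-linear, primitive, square-free polynomials $P$ of bounded degree, with no restriction on the height $H(P)$. The bound is best possible, and cancellation is uniform over heights up to $H$ exactly when $N/\log H\to\infty$. For heights up to a power of $N$ we also find exact constants. In particular, we determine the Mauduit--S\'ark\"ozy correlation measures of $f$ asymptotically.

For the Goldbach sums $\sum_{n<N}f(n)f(N-n)$ we determine the almost sure distribution as $N$ varies, the almost sure maximal size, and the law of the extreme values. The exact constants come from a general theorem: for sets of integers without exceptionally many prime factors, a power saving in the multiplicative energy gives Gaussian tails down to probability $N^{-C}$, for every $C$.
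\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The M\"obius function $\mu$ and the Liouville function $\lambda$ are expected to imitate coin tosses in any sum whose terms have few multiplicative relations. Such conjectures concern one fixed function and infinitely many sums. To test them in a random model, it is therefore not enough to know the distribution of each sum. One has to show that a single typical sample satisfies all of them at once. This is the aim of the present paper.

We consider the three usual models of \emph{random multiplicative functions} (RMFs).
\begin{itemize}
\item \textbf{Steinhaus:} $f$ is completely multiplicative, and the values $f(p)$ at the primes are independent and uniform on the unit circle.
\item \textbf{Extended Rademacher:} $f$ is completely multiplicative, and the $f(p)$ are independent uniform signs. This models $\lambda$.
\item \textbf{Rademacher:} $f$ is $\mu^2$ times an extended Rademacher RMF. This models $\mu$.
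\end{itemize}
We put $f(-n)=f(n)$ and $f(0)=0$. Let $\xi$ be a standard Gaussian, complex in the Steinhaus model and real in the other two, and set
\[
\Psi(t)=\PP(|\xi|>t),\qquad
(\beta,\kappa)=\begin{cases}(1,1)&\text{Steinhaus},\\ (2,1)&\text{extended Rademacher},\\ (2,6/\pi^2)&\text{Rademacher}.\end{cases}
\]
Thus $e^{-t^2/\beta}/(1+t)\ll\Psi(t)\le e^{-t^2/\beta}$ for $t\ge0$.

\subsection{Random Chowla Conjecture}

For $d\ge2$, let $\cP_d$ be the set of primitive, square-free polynomials in $\Z[x]$ of degree between $2$ and $d$. Let $H(P)$ be the largest absolute value of a coefficient of $P$, and write
\[
S_P(N)=\sum_{n\le N}f(P(n)).
\]
Chowla \cite{Chowla} conjectured that this sum is $o(N)$ when $f$ is replaced by $\lambda$. For products of two linear factors, see \cite{Tao} and the recent preprint \cite{OpenAI}.

For a fixed polynomial, $S_P(N)$ obeys a central limit theorem. In the Steinhaus model this is due to Klurman--Shkredov--Xu \cite{KSX}. In the real models it was proved, under conditions on $P$, by Chinis--Shala \cite{CS}, de la Bret\`eche--Wang--Xu \cite{BWX} and Pylaiev \cite{Pylaiev}. Higher moments were evaluated by Wang--Xu \cite{WX} and in \cite{Pylaiev}. The almost sure behaviour for a fixed polynomial is also known.

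\begin{thm}[Shala \cite{Shala}]\label{thm:shala}
Let $f$ be a Steinhaus or Rademacher RMF, and fix $P\in\cP_d$ taking positive values. In the Rademacher case assume that a positive proportion of these are square-free. Then almost surely
\[
0<\limsup_{N\to\infty}\frac{|S_P(N)|}{\sqrt{N\log\log N}}<\infty .
\]
\end{thm}

Our first result treats all polynomials and all lengths together.

\begin{thm}\label{thm:main}
Let $f$ be a Steinhaus or Rademacher RMF and let $d\ge2$. There are constants $c,C_d>0$ such that the following hold almost surely.
\begin{enumerate}
\item[(i)] For all but finitely many pairs $(P,N)$ with $P\in\cP_d$ and $N\ge3$,
\[
|S_P(N)|\le C_d\sqrt{N\log\bigl(H(P)\log N\bigr)}.
\]
\item[(ii)] For all but finitely many pairs of integers $H\ge N\ge1$,
\[
\max_{P\in\cP_d,\ H(P)\le H}|S_P(N)|\ge c\min\bigl\{N,\sqrt{N\log H}\bigr\}.
\]
\end{enumerate}
\end{thm}

So the maximum in (ii) has exact order $\min\{N,\sqrt{N\log H}\}$, and it is $o(N)$ if and only if $N/\log H\to\infty$. Since $P(x)$ may be replaced by $P(x+y)$, the theorem also covers every short interval $(y,y+N]$, down to lengths of order $\log y$. No hypothesis on square-free values is needed.

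When the height is at most a power of $N$ we can find the constant. The \emph{correlation measure of order $k$} of Mauduit and S\'ark\"ozy \cite{MS} is
\[
\mathcal C_k(N)=\max\Bigl|\sum_{n\in I}f(n)f(n+h_2)\cdots f(n+h_k)\Bigr|,
\]
where the maximum is over all integers $0<h_2<\dots<h_k<N$ and all intervals $I\subset[1,N-h_k]$. For independent signs, Schmidt \cite{Schmidt} showed that it is almost surely asymptotic to $\sqrt{2(k-1)N\log N}$. Complete multiplicativity does not change this.

\begin{thm}\label{thm:constants}
The following hold almost surely as $N\to\infty$.
\begin{enumerate}
\item[(i)] In each of the three models, and for every $k\ge2$,
\[
\mathcal C_k(N)\sim\sqrt{\beta\kappa(k-1)N\log N}.
\]
\item[(ii)] Fix $A>0$ and $d\ge 2$, and let $H=N^A$. In the Steinhaus model, the maximum of $|S_P(N)|$ over all $P\in\cP_d$ with coefficients in $[0,H]$ is asymptotic to $\sqrt{(d+1)N\log H}$.
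\end{enumerate}
\end{thm}

\begin{remark}
We do not prove Theorem~\ref{thm:main} in the extended Rademacher model, where large square divisors of $P(n)$ obstruct our argument. We also do not determine the constant when $\log H/\log N\to\infty$.
\end{remark}

\subsection{Random Goldbach Conjecture}

Let
\[
G(N)=\sum_{n<N}f(n)f(N-n),\qquad \sigma_N^2=\EE|G(N)|^2 .
\]
For $\lambda$, this sum appears in Mangerel's work \cite{Mangerel} on Goldbach-type problems. Pylaiev \cite{Pylaiev} proved a central limit theorem for $G(N)$ in the Steinhaus and Rademacher models. Another Goldbach-type problem for RMFs is the subject of \cite{Tian}.

A central limit theorem fixes $N$ and lets $f$ vary, whereas Goldbach's problem is about every large $N$. We fix a typical $f$ and let $N$ vary. If $S(N)$ is the number of non-zero terms of $G(N)$, we shall see that $\sigma_N^2\sim2S(N)\asymp N$.

\begin{thm}\label{thm:goldbach}
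In each of the three models the following hold as $X\to\infty$.
\begin{enumerate}
\item[(i)] Let $0<\ep<1$. Almost surely, uniformly for $0\le t\le(1-\ep)\sqrt{\beta\log X}$,
\[
\#\{N\le X:|G(N)|>t\sigma_N\}\sim X\Psi(t).
\]
\item[(ii)] Almost surely,
\[
\max_{N\le X}|G(N)|\sim\sqrt{2\beta\kappa X\log X}.
\]
\item[(iii)] If $t=t(X)$ satisfies $X\Psi(t)\to y\in(0,\infty)$, then the count in \textup{(i)} converges in distribution to a Poisson variable of mean $y$.
\end{enumerate}
\end{thm}

\begin{remark}
By (iii), $\max_{N\le X}|G(N)|/\sigma_N$ has the same Gumbel limit law as the maximum of $X$ independent copies of $|\xi|$. In the real models the number of $n<N$ with $f(n)=1$ and $f(N-n)=-1$ equals $(S(N)-G(N))/4$, so (ii) gives the exact maximal error in this count.
\end{remark}

\subsection{A fourth moment theorem for tails}

All these results require control of events of probability $N^{-C}$ or less. Shala \cite[Section~2]{Shala} explains that the martingale central limit theorem only reaches a precision of about $\exp(-\sqrt{\log N})$, because of smooth numbers. The explicit bound stated in \cite{Pylaiev} is useful for moments of order up to about $(\log\log N)^{1/3}$. We need moments of order beyond $\log N$.

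Let $E(\cA)$ be the number of solutions of $ab=a'b'$ in a set $\cA\subset\N$ with $\{a,b\}\ne\{a',b'\}$. Soundararajan and Xu \cite{SX} showed how to deduce central limit theorems from bounds for this energy. We show that a power saving in it controls the far tails as well. As usual, $\omega(a)$ is the number of distinct prime factors of $a$.

\begin{thm}\label{thm:tails}
Fix $B,C\ge1$, $0<\delta\le1$ and $r\in\N$. There is $\ep=\ep(B,C,\delta)>0$ with the following property. Let $\cA\subset[1,N^B]$ be a set of integers with
\begin{equation}\label{eq:hyp}
|\cA|\le N,\qquad E(\cA)\le N^{2-\delta},\qquad \max_{a\in\cA}\omega(a)\le\frac{\ep\log N}{\log\log N}.
\end{equation}
Let $\cA_1,\dots,\cA_r$ be disjoint subsets of $\cA$, and let $S_j=\sum_{a\in\cA_j}c_af(a)$, where $|c_a|\le1$ and $\|S_j\|_2^2\ge N^{1-\ep}$. In the real models assume that the $c_a$ are real and that the elements of $\cA$ are square-free. Then, uniformly in $t_1,\dots,t_r\ge0$,
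\begin{equation}\label{eq:tails}
\PP\bigl(|S_j|>t_j\|S_j\|_2\text{ for all }j\bigr)=\bigl(1+O((\log N)^{-C})\bigr)\prod_{j=1}^r\Psi(t_j)+O(N^{-C}).
\end{equation}
\end{thm}

On a Wiener chaos of fixed order, the analogous refinement of the fourth moment theorem is due to Schulte and Th\"ale \cite{ST}. Here the order grows, and a single prime may divide a positive proportion of the terms. For the different problem of large values of $\sum_{n\le N}f(n)e^{2\pi in\theta}$, see \cite{BNR} and \cite{Extremes}.

We take from \cite{Pylaiev} the idea of recording a multiplicative relation in a table of common factors and revealing its rows one at a time. Such tables are also used in \cite{BNR,MSSX}. Our use of the Bombieri--Pila theorem follows \cite{KSX,WX}. The main new step is to remove a few elements of $\cA$ and then reveal the rows in a random order. This saves a power of $N$ \emph{for each variable}, rather than once for the whole relation.

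\subsection{Outline of the paper}

Section~\ref{sec:tails} proves Theorem~\ref{thm:tails}. Section~\ref{sec:moderate} applies it to polynomials of height $N^{O(1)}$, proving Theorem~\ref{thm:constants} and that range of Theorem~\ref{thm:main}. For larger heights the divisor bound is too weak, and Section~\ref{sec:large} completes Theorem~\ref{thm:main} by a separate argument. Section~\ref{sec:goldbach} proves Theorem~\ref{thm:goldbach}. Implied constants may depend on all parameters described as fixed, and $N$ is assumed to be large in terms of them.

\section{Gaussian tails for Random Multiplicative Functions}\label{sec:tails}

A Rademacher sum is an extended Rademacher sum with some terms deleted. So in this section $f$ is either Steinhaus (the \emph{complex case}) or extended Rademacher (the \emph{real case}). In the real case the weights are real and $\cA$ consists of square-free integers.

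\subsection{Linked tuples}

We use the hypercontractive inequality \cite[Probability Result~1]{Harper}: for $q\in\N$,
\[
\Bigl\|\sum_{a\in\cA}c_af(a)\Bigr\|_{2q}^2\le\sum_{a\in\cA}|c_a|^2\tau_{2q-1}(a).
\]
In the real case any sum can be rewritten over square-free integers. Taking $q$ large and fixed, we find that every linear combination $T$ of values $f(n)$ with $n\le N^{O(1)}$ satisfies
\begin{equation}\label{eq:crude}
\PP\bigl(|T|>N^\eta\|T\|_2\bigr)\ll N^{-C}\qquad\text{for all fixed }\eta,C>0.
\end{equation}

\begin{remark}\label{rem:stable}
By monotonicity, it is enough to prove \eqref{eq:tails} for $t_j\le\log N$. Moreover, $\Psi(t+h)=\Psi(t)(1+O((1+t)|h|))$ whenever $(1+t)|h|\le1$. Hence, by \eqref{eq:crude}, formula \eqref{eq:tails} is preserved when we add to each $S_j$ such a sum $T_j$ with $\|T_j\|_2\le N^{-\eta}\|S_j\|_2$, where $\eta>0$ is fixed.
\end{remark}

\begin{defn}
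A tuple $(a_1,\dots,a_k)$ of positive integers is \emph{linked} if there is a table of positive integers $g_{ij}=g_{ji}$ such that $a_i=\prod_jg_{ij}$ for every $i$, and $g_{ij}=1$ whenever $a_i=a_j$. We write $W_k(\cA)$ for the number of linked tuples in $\cA^k$.
\end{defn}

A tuple is linked if $\prod a_i^{\pm1}=1$ for a choice of signs in which equal entries have equal signs. It is also linked if its entries are distinct and square-free and their product is a square. In both cases one obtains the table by pairing off the occurrences of each prime.

\begin{lem}\label{lem:moment}
Let $k$ be even. Suppose that, for each $1\le j\le k$, there are at most $W^j$ linked $j$-tuples of distinct elements of $\cA$. If $|c_a|\le1$ and $V=\sum|c_a|^2$, then
\[
\Bigl\|\sum_{a\in\cA}c_af(a)\Bigr\|_k\le2\bigl(W+\sqrt{kV}\bigr).
\]
\end{lem}

\begin{proof}
It suffices to bound the norm of the real part by $W+\sqrt{kV}$. Given $f$, choose independent signs $\epsilon_a$ such that $|c_a|\epsilon_a$ has mean $\Re(c_af(a))$. By Jensen's inequality it is enough to bound $\EE(\sum|c_a|\epsilon_a)^k$. Expand the power, and in each term remove pairs of equal entries until the $j$ remaining entries are distinct. The product of $|c_a|\epsilon_a$ over these entries has expectation $\EE\prod\Re(c_af(a))$. This is at most $1$, and it vanishes unless the entries are linked. The moment is therefore at most $\sum_j\binom kjW^j(kV)^{(k-j)/2}$.
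\end{proof}

The following proposition is the heart of Theorem~\ref{thm:tails}.

\begin{prop}\label{prop:paucity}
Fix $B\ge1$ and $0<\delta\le1$, and put $\nu=\delta/(64800B)$. For every fixed $C\ge1$ there is $\ep>0$ such that any $\cA\subset[1,N^B]$ satisfying \eqref{eq:hyp} has a subset $\cA'$ with $|\cA\setminus\cA'|\le N^{1-\nu}$ and
\[
W_k(\cA')\le N^{(1/2-\nu)k}\qquad\text{for all }1\le k\le(\log N)^C.
\]
\end{prop}

\subsection{Reduction of Theorem~\ref{thm:tails} to Proposition~\ref{prop:paucity}}

Let $R=(\log N)^{2C+6}$ and $K=\lceil R^4\rceil$. Apply the proposition with $8C+25$ in place of $C$, taking $\ep\le\nu/2$. By Remark~\ref{rem:stable} we may replace $\cA$ by $\cA'$. So we may assume that $W_k(\cA)\le W^k$ for $k\le2K$, where $W=N^{1/2-\nu}$, and that $\|S_j\|_2^2\ge N^{1-\ep}/2$.

In the real case let $Z\in\R^m$, with $m=r$, have coordinates $S_j/\|S_j\|_2$. In the complex case take $m=2r$ and use the real and imaginary parts of $\sqrt2S_j/\|S_j\|_2$. Lemma~\ref{lem:moment} gives
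\begin{equation}\label{eq:Zmoments}
\|Z\|_k\ll\sqrt k\qquad(1\le k\le2K).
\end{equation}

\medskip\noindent\textbf{Step 1: the Taylor polynomial of the Laplace transform.}
Let $w\in\C^m$ with $|w|\le R$, and put $Y=w\cdot Z$, where the dot product is bilinear. Then $Y=\sum_aY_a$, where $Y_a$ is a combination of $f(a)$ and $\overline{f(a)}$ with coefficients of size at most $\zeta=2RN^{(\ep-1)/2}$. In the real case only $f(a)$ occurs. Expand
\[
e^{zY_a}=\sum_lb_{a,l}(z)f(a)^l,
\]
with $l\in\Z$ in the complex case and $l\in\{0,1\}$ in the real case. The entire function $b_{a,l}$ vanishes to order at least $|l|$ at $0$. For $|z|\le2$, the exponential series gives
\[
|b_{a,l}(z)|\le(4\zeta)^{|l|}|b_{a,0}(z)|,\qquad
\prod_ab_{a,0}(z)=\exp\bigl(\tfrac12z^2\,w\cdot w+O(N\zeta^4)\bigr).
\]
Now $\EE e^{zY}$ is the sum of $\prod_ab_{a,l_a}(z)$ over those vectors $(l_a)$ for which $\prod f(a)^{l_a}$ is identically $1$. Let $F(z)$ be the part of this sum with $\sum|l_a|\le K$. For $1\le j\le K$, there are at most $2^jW_j(\cA)$ such vectors with $\sum|l_a|=j$. Hence
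\[
F(z)=e^{z^2w\cdot w/2}\bigl(1+O(N^{-\nu/2})\bigr)\qquad(|z|\le2).
\]
The functions $F(z)$ and $\EE e^{zY}$ have the same Taylor coefficients up to degree $K$. Cauchy's estimate on $|z|=2$ therefore gives
\[
\EE\sum_{k\le K}\frac{Y^k}{k!}=F(1)+O\bigl(2^{-K}e^{2R^2}\bigr).
\]

\medskip\noindent\textbf{Step 2: truncation.}
Let $\cE$ be the event $|Z|\le R^2$. By \eqref{eq:Zmoments} with $k=\lceil R^3\rceil$, its complement has probability at most $e^{-R^3}$. Also by \eqref{eq:Zmoments}, the polynomial $\sum_{k\le K}Y^k/k!$ has $L^2$ norm $e^{O(R^2)}$. On $\cE$ we have $|Y|\le R^3$, so this polynomial equals $e^Y+O(e^{-R^4})$ there. Since $|e^{w\cdot w/2}|\ge e^{-R^2/2}$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:laplace}
\Phi(w):=\EE\bigl[e^{w\cdot Z}\mathbf 1_{\cE}\bigr]=e^{w\cdot w/2}\bigl(1+O(N^{-\nu/2})\bigr)\qquad(|w|\le R).
\end{equation}

\medskip\noindent\textbf{Step 3: inversion.}
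Let $h=R^{-1/2}$, and let $Z'$ be an independent standard Gaussian vector in $\R^m$. The law of $Z+hZ'$, restricted to $\cE$, has density
\[
p(x)=\frac1{(2\pi)^m}\int_{\R^m}\Phi(w)\,e^{h^2w\cdot w/2-w\cdot x}\,ds,\qquad w=x+is.
\]
Suppose $|x|\le\log N$. Since $|\Phi(w)|\le\Phi(x)\ll e^{|x|^2/2}$, the range $|s|>R/2$ contributes $O(e^{-|x|^2/2-R/10})$. In the remaining range we use \eqref{eq:laplace}. Thus replacing $\Phi(w)$ by $e^{w\cdot w/2}$ throughout costs $O(N^{-\nu/2}e^{-|x|^2/2})$. So $p(x)$ is the density of $\sqrt{1+h^2}\,Z'$, up to a factor $1+O(N^{-\nu/2})$.

By \eqref{eq:Zmoments} with $k=\lceil\log N\rceil$, we have $|Z|\le\frac12\log N$ outside an event of probability $O(N^{-C})$, and the same holds for $Z'$. The probability in \eqref{eq:tails} therefore lies between the two quantities
\[
\bigl(1+O(N^{-\nu/2})\bigr)\prod_j\Psi\Bigl(\frac{t_j\pm h\log N}{\sqrt{1+h^2}}\Bigr)+O(N^{-C}).
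\]
As $h(\log N)^2\le(\log N)^{-C-1}$, Remark~\ref{rem:stable} completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:paucity}}

Let $\eta=\delta/100$, so that $8\nu=\eta/(81B)$. We may assume that $|\cA|>N^{1-\nu}$. Put
\[
D(u)=\#\{a\in\cA:u\mid a\}.
\]
By the divisor bound, at most $N^{1+o(1)}/D$ integers $u$ have $D(u)\ge D$. Call $u$ \emph{popular} if $D(u)\ge N^{1-3\eta}$. In particular, $1$ is popular. Let $\cU_r$ be the set of products of $r$ popular numbers. It is closed under taking divisors, and $|\cU_r|\le N^{3r\eta+o(1)}$.

\medskip\noindent\textbf{Step 1: pruning.}
We obtain $\cA'$ by removing every $a\in\cA$ of one of the following types.
\begin{enumerate}
\item[(a)] $a=uv$ with $D(u)D(v)>N^{1+4\nu}$.
\item[(b)] $a=uv$ with $D(u)D(v)>N^{1-\eta}$, where neither $u$ nor $v$ is popular.
\item[(c)] $a=gu$ with $u\in\cU_6$, where $g\le N^{1/2}$, or $g\in\cU_6$, or $gv\in\cA$ for some $v\in\cU_6\setminus\{u\}$.
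\end{enumerate}
To count the first two types, fix dyadic ranges $D_1\le D(u)<2D_1$ and $D_2\le D(v)<2D_2$. Let $U$ and $V$ be the sets of integers $u$ and $v$ in these ranges. Then $|U||V|\le N^{2+o(1)}/(D_1D_2)$. So there are at most $N^{1-4\nu+o(1)}$ elements of type (a).

For type (b) we have $|U||V|\le N^{1+\eta+o(1)}$ and $D_1,D_2\le N^{1-3\eta}$. Join $u\in U$ to $v\in V$ when $uv\in\cA$, and let $e\le N^{1+o(1)}$ be the number of edges of this bipartite graph. By two applications of the Cauchy--Schwarz inequality, at least $e^4/(|U||V|)^2$ quadruples $(u,u',v,v')$ have all four edges present. At most $2e(D_1+D_2)$ of them have $u=u'$ or $v=v'$. Each of the others gives a solution $uv\cdot u'v'=uv'\cdot u'v$ counted by $E(\cA)$, and each solution arises $N^{o(1)}$ times. Hence
\[
e^4\le N^{2+2\eta+o(1)}\bigl(N^{2-3\eta}+N^{2-\delta}\bigr),
\]
and there are at most $N^{1-\eta/4+o(1)}$ elements of type (b).

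For type (c), fix $u\ne v$ and suppose that $s$ integers $g$ satisfy $gu,gv\in\cA$. Then $s(s-1)\le E(\cA)$, so $s\ll N^{1-\delta/2}$. The number of elements of this type is therefore
\[
\ll|\cU_6|N^{1/2}+|\cU_6|^2N^{1-\delta/2}\le N^{1-14\eta+o(1)}.
\]
Altogether, $|\cA\setminus\cA'|\le N^{1-\nu}$.

\medskip\noindent\textbf{Step 2: the shape of a table.}
Let $(a_1,\dots,a_k)$ be a linked tuple from $\cA'$, with table $(g_{ij})$. Call $i$ a \emph{leaf}, with \emph{parent} $j$, if $a_i/g_{ij}\in\cU_6$. Since $a_i$ is not of type (c), we then have $g_{ij}>N^{1/2}$ and $g_{ij}\notin\cU_6$. In particular, $a_i\ne a_j$.

The parent $j$ is not a leaf. If it had parent $i$, then $a_i$ would be of type (c). If it had a parent $l\ne i$, then $g_{ij}$ would divide $a_j/g_{jl}\in\cU_6$. Also, an index is a parent of at most $2B$ leaves, because $a_j\le N^B$. Hence at least $k/(3B)$ indices are not leaves.

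Let $i$ be such an index. We claim that the other indices can be split into two sets $J,J'$ with
\[
\prod_{j\in J}g_{ij}\notin\cU_3,\qquad\prod_{j\in J'}g_{ij}\notin\cU_3.
\]
Indeed, $a_i\notin\cU_3$ by (c). List the indices other than $i$, and let $J$ be the shortest initial segment whose product is not in $\cU_3$. If the complementary product were in $\cU_3$, then $i$ would be a leaf, with the last element of $J$ as its parent.

\medskip\noindent\textbf{Step 3: a random order.}
Colour the indices independently and uniformly with the colours $1,2,3$. Order them by colour, breaking ties arbitrarily. Write $a_i=u_iv_i$, where $u_i$ and $v_i$ are the products of $g_{ij}$ over the indices $j$ before and after $i$ respectively.

Suppose $i$ is not a leaf. One of the three colour classes of $J$ has a product which is not popular. By symmetry, the class of colour $1$ has this property with probability at least $1/3$. The same applies to the class of colour $3$ in $J'$, and $i$ has colour $2$ with probability $1/3$. These three events are independent. When they all occur, neither $u_i$ nor $v_i$ is popular.

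So there is an order in which this happens for at least $k/(81B)$ indices. As no $a_i$ is of type (a) or (b),
\[
\prod_iD(u_i)D(v_i)\le N^{(1+4\nu)k-\eta k/(81B)}=N^{(1-4\nu)k}.
\]
Reversing the order if necessary, we obtain $\prod_iD(u_i)\le N^{(1/2-2\nu)k}$.

\medskip\noindent\textbf{Step 4: counting.}
There are $k!\cdot O(\log N)^k=N^{o(k)}$ choices for the order and for the dyadic ranges of the numbers $D(u_i)$. Fix them. Following the order, choose first $u_i$ and then $a_i$. The number $u_i$ is a product of at most $\ep\log N/\log\log N$ prime powers, each of which divides the product of the earlier entries. There are at most $kB\log_2N$ such prime powers, so $u_i$ has at most $N^{(C+2)\ep}$ possible values. Given $u_i$, there are at most $D(u_i)$ choices for $a_i$. Hence
\[
W_k(\cA')\le N^{(1/2-2\nu+(C+2)\ep+o(1))k},
\]
and any $\ep\le\nu/(2C+4)$ will do.\qed

\section{Chowla's conjecture for polynomials of moderate height}\label{sec:moderate}

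\subsection{Overview of the main estimate}

Fix $d\ge2$, $A\ge1$ and $0<\gamma\le1/3$.

\begin{defn}
An \emph{admissible sum} at scale $N$ is a sum $\sum_{n\le N}c(n)f(P(n))$, where $f$ is Steinhaus or extended Rademacher, $P\in\cP_d$, $H(P)\le N^A$ and $|c(n)|\le1$. In the real case we also require that $c$ is real, and that either $P(n)$ is square-free whenever $c(n)\ne0$, or $P=\pm\prod_i(x+h_i)$ with integers $|h_i|\le N$.

Two polynomials, and the corresponding sums, are \emph{related} if
\[
Q(x)=\rho\,P\Bigl(\frac{ax+b}{a'}\Bigr)
\]
for some $\rho\in\Q$ and integers $a,a',b$ with $1\le|a|,a'\le N^\gamma$. This relation is symmetric.
\end{defn}

Every Rademacher sum considered below is an admissible sum with weights $0$ and $1$.

\begin{prop}\label{prop:poly}
Fix $C\ge1$ and $r\in\N$.
\begin{enumerate}
\item[(a)] There is $\nu>0$ such that \eqref{eq:tails} holds for any pairwise unrelated admissible sums $S_1,\dots,S_r$ with $\|S_j\|_2^2\ge N^{1-\nu}$.
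\item[(b)] There is $\nu=\nu(d,A,C)>0$ such that every admissible sum $S$ satisfies
\[
\|S\|_2^2=\sum_{|P(n)|=|P(m)|\ne0}c(n)\overline{c(m)}+O(N^{1-\nu})
\]
and, for all $t\ge0$,
\[
\PP\bigl(|S|>t\|S\|_2+N^{1/2-\nu/3}\bigr)\le2\Psi(t)+O(N^{-C}).
\]
\end{enumerate}
\end{prop}

We first deduce the theorems, using the following two consequences of the proposition.

\begin{lem}\label{lem:family}
Let $\cF$ be a family of $N^{O(1)}$ admissible sums.
\begin{enumerate}
\item[(a)] If each sum has $O(N/\log N)$ terms, then with probability $1-O(N^{-2})$ all of them are $O(\sqrt N)$.
\item[(b)] Suppose that each $S\in\cF$ has $\|S\|_2^2\ge N(\log N)^{-20}$ and is related to $O(N^{3\gamma})$ members of $\cF$. If $|\cF|\Psi(t)\ge N^{4\gamma}$, then with probability $1-O((\log N)^{-10})$,
\[
\#\{S\in\cF:|S|>t\|S\|_2\}=\bigl(1+O(1/\log N)\bigr)|\cF|\Psi(t).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (a), use Proposition~\ref{prop:poly}(b) with $t$ a large multiple of $\sqrt{\log N}$. For (b), put $M=|\cF|\Psi(t)$, and use Proposition~\ref{prop:poly}(a) with $r=1,2$ and $C$ large. The count has mean $(1+O((\log N)^{-12}))M$. Unrelated pairs contribute at most $(1+O((\log N)^{-12}))M^2$ to its second moment, and related pairs contribute $O(N^{3\gamma}M)$. Now apply Chebyshev's inequality.
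\end{proof}

We apply the Borel--Cantelli lemma along the \emph{grid} $N_j=\lfloor e^{\sqrt j}\rfloor$. It satisfies $N_{j+1}-N_j\ll N_j/\log N_j$ and $\sum_j(\log N_j)^{-4}<\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:constants}]
Let $\ep>0$ be small.

(i) Since $\mathcal C_k(N)$ is non-decreasing, we may assume that $N$ lies on the grid. The sums in question are admissible for $P=x(x+h_2)\cdots(x+h_k)$. By Proposition~\ref{prop:poly}(b), the second moment of each is the number of its non-zero terms, up to $o(N)$. This is at most $(\kappa+o(1))N$.

Consider first the $O((\log N)^2)$ intervals whose endpoints are multiples of $\lceil N/\log N\rceil$. Take $t^2=(1+\ep)\beta(k-1)\log N$. With probability $1-O(N^{-\ep/2})$, all the sums over these intervals, for all shifts, are at most $t\sqrt{(\kappa+o(1))N}$ in absolute value. Passing to arbitrary intervals costs $O(\sqrt N)$, by Lemma~\ref{lem:family}(a). This gives the upper bound.

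For the lower bound take $I=[1,(1-\ep)N]$, and let the shifts be multiples of $\prod_{p\le w}p^2$ not exceeding $\ep N$. If the constant $w$ is large enough, each sum has at least $(\kappa-2\ep)N$ non-zero terms. There are $\gg N^{k-1}$ such sums. Each is related to $O(N^{2\gamma})$ others, because $a/a'$ determines the roots up to translation and the largest root is $0$. Now apply Lemma~\ref{lem:family}(b) with $t^2=(1-\ep)\beta(k-1)\log N$ and $\gamma=\ep/5$.

(ii) The family of polynomials increases with $N$, so Lemma~\ref{lem:family}(a) again reduces us to the grid. Each sum has second moment $N$, and there are $O(H^{d+1})$ of them. The upper bound follows from Proposition~\ref{prop:poly}(b).

For the lower bound use the $\gg H^{d+1}$ members of degree $d$ whose leading coefficient exceeds $H/2$. Their roots have modulus less than $3$. So $|b|\le6N^\gamma$ in any relation between two of them, and each is related to $O(N^{3\gamma})$ others. Apply Lemma~\ref{lem:family}(b) with $t^2=(1-\ep)(d+1)\log H$ and $\gamma$ small.
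\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for heights at most $N^A$]
(i) Work at scale $X=2^j$. Let $H(P)\le X^A$, and let $I\subset(0,X]$ be a dyadic interval of length $2^{-i}X$, where $2^i\le\log X$. The sum of $f(P(n))$ over $I$ has second moment $O(2^{-i}X)$. Apply Proposition~\ref{prop:poly}(b) with
\[
t^2=C_1\bigl(\log H(P)+\log j+i\bigr).
\]
There are $O(H^d)$ polynomials of height exactly $H$, and $2^i$ intervals of each length. So, if $C_1$ and $C$ are large, the failure probabilities add up to $O(j^{-2})$.

For $X/2<N\le X$, the interval $(0,N]$ is a union of such intervals of different lengths and one further interval of length $O(X/\log X)$. The last is covered by Lemma~\ref{lem:family}(a). Hence, almost surely for all large $j$,
\[
|S_P(N)|\ll\sqrt X+\sum_{i\ge0}\sqrt{2^{-i}X\bigl(\log H(P)+\log j+i\bigr)}\ll\sqrt{N\log\bigl(H(P)\log N\bigr)}.
\]

(ii) For square-free $n\le H$, M\"obius inversion shows that $n(n+h)$ is square-free for at least $\frac{6}{\pi^2}\frac{\varphi(n)}{n}H+O(H^{2/3})$ values of $h\le H$. So, for large $H\ge N$,
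\begin{equation}\label{eq:sqfree}
\#\{n\le N,\ h\le H:n(n+h)\text{ is square-free}\}\gg NH.
\end{equation}
Taking $H=N$, we see that $\gg N$ of the polynomials $x(x+h)$ with $h\le N$ give sums of second moment $\gg N$. Apply Lemma~\ref{lem:family}(b) to these on the grid, with $\Psi(t)=N^{-1/2}$ and $\gamma=1/10$, and use Lemma~\ref{lem:family}(a) between grid points. Almost surely, for every large $N$, one of the sums is $\gg\sqrt{N\log N}$. This suffices for $N\le H\le N^A$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:poly}}

The following lemma controls congruences with no dependence on the discriminant. We use it again in Section~\ref{sec:large}.

\begin{lem}\label{lem:roots}
Let $P\in\Z[x]$ be primitive of degree at most $d$, and let $Q\in\N$. There are integers $b_1,\dots,b_d$ such that $\gcd(P(n),Q)$ divides $\prod_i\gcd(n-b_i,Q)$ for every $n\in\Z$.
\end{lem}

\begin{proof}
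By the Chinese remainder theorem we may assume that $Q=p^e$. Let $v$ be the valuation on $\overline{\Q}_p$ with $v(p)=1$. By Gauss's lemma, $v(P(n))=\sum v(n-\alpha)$, where the sum is over the roots with $v(\alpha)\ge0$. For each such root choose an integer $b$ maximising $\min\{v(b-\alpha),e\}$. The ultrametric inequality gives $v(n-b)\ge\min\{v(n-\alpha),e\}$ for all $n$. Now sum over the roots, and choose any remaining $b_i$ arbitrarily.
\end{proof}

Let $P_j$ and $c_j$ be the polynomial and the weights of $S_j$. We consider only pairs $(j,n)$ with $c_j(n)P_j(n)\ne0$. Let $a_j(n)$ be $|P_j(n)|$ in the complex case, and $|P_j(n)|$ divided by its largest square divisor in the real case. Then $f(P_j(n))=f(a_j(n))$, and $|P_j(n)|\le N^B$ with $B=A+d+1$. Let $\eta=\gamma/50$. Let $\Delta$ be the product of the discriminants and leading coefficients of the $P_j$, so that $0<|\Delta|\le N^{O(1)}$. The \emph{$\Delta$-part} of an integer is its largest divisor composed of primes dividing $\Delta$.

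\medskip\noindent\textbf{Step 1: discarding irregular values.}
We discard three kinds of pairs $(j,n)$.
\begin{itemize}
\item Those with $|P_j(n)|<N^{3/2}$. Here $n$ lies within $N^{3/4}$ of a complex root, so there are $O(N^{3/4})$ of them.
\item Those for which the $\Delta$-part $w$ of $P_j(n)$ exceeds $N^\eta$. By Rankin's trick, $w$ has $N^{o(1)}$ possible values. Given $w$, Lemma~\ref{lem:roots} shows that $\gcd(n-b_i,w)>N^{\eta/d}$ for some $i$. So there are at most $N^{1-\eta/d+o(1)}$ such pairs.
\item Those remaining for which $|P_j(n)|/a_j(n)>N^{3\eta}$. This happens only in the real case with $P_j=\pm\prod(x+h_i)$. Some $n+h_i$ is then divisible by a square exceeding $N^{2\eta/d}$, so there are $O(N^{1-\eta/d})$ such pairs.
\end{itemize}

\medskip\noindent\textbf{Step 2: values with a given ratio.}
We claim that, uniformly in $\rho>0$, the equation $a_i(n)=\rho a_j(m)$ has
\begin{equation}\label{eq:ratio}
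O\bigl(N^{1-\gamma+6\eta}\bigr)
\end{equation}
solutions in the surviving pairs, apart from those with $i=j$ and $|P_i(n)|=|P_i(m)|$.

Such a solution lies on one of $O(N^{6\eta})$ curves $P_i(x)=\rho'P_j(y)$, where $\rho'\ne\pm1$ if $i=j$. By Bombieri--Pila \cite{BP}, an absolutely irreducible curve of degree between $2$ and $d$ has at most $N^{1/2+o(1)}$ integer points in $[1,N]^2$, uniformly in its coefficients.

It remains to consider a linear component with at least two integer points. It has the form $x=(ay+b)/a'$, where $a,a',b$ are integers, $aa'\ne0$ and $\gcd(a,a')=1$. If $i\ne j$, then $\max\{|a|,|a'|\}>N^\gamma$, because the polynomials are unrelated. The line then has $O(N^{1-\gamma})$ integer points in $[1,N]^2$. If $i=j$, this affine map permutes the roots of $P_i$. There are at least two roots, so the map has finite order. Then $a/a'=\pm1$ and $\rho'=\pm1$, which was excluded. This proves the claim.

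We also discard the pairs that occur in \eqref{eq:ratio} with $\rho=1$. Let $\cA_j$ be the set of surviving values $a_j(n)$, and let $\cA=\bigcup_j\cA_j$. The sets $\cA_j$ are now disjoint, and $a_j(n)=a_j(m)$ only if $|P_j(n)|=|P_j(m)|$. In particular, each value arises at most $2d$ times.

\medskip\noindent\textbf{Step 3: the energy.}
A divisor of an element of $\cA$ has $\Delta$-part at most $N^\eta$. By Hensel's lemma, $P_j$ has at most $d^{\omega(u)}$ roots modulo any $u$ coprime to $\Delta$. Hence
\[
D(u)=\#\{a\in\cA:u\mid a\}\le N^{\eta+o(1)}(N/u+1).
\]
Write a solution counted by $E(\cA)$ as $a=gu$, $a'=gv$, $b'=g'u$, $b=g'v$, with $u\ne v$ and $g\ne g'$.

Suppose that one of $g,g'$ and one of $u,v$ exceed $N^{\gamma/2}$. By symmetry, let these be $g$ and $u$. Choose $a$ and its factorisation, and then $a'$ and $b'$. Since $gu\ge N^{3/2-3\eta}$, this gives at most
\[
N^{1+2\eta+o(1)}\bigl(N^{1/2+3\eta}+N^{1-\gamma/2}\bigr)
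\]
solutions. Otherwise, again by symmetry, $u,v\le N^{\gamma/2}$. Then $a/a'=b'/b=u/v\ne1$, and \eqref{eq:ratio} gives $O(N^{2-\gamma+12\eta})$ solutions. Therefore $E(\cA)\le N^{2-\gamma/3}$.

\medskip\noindent\textbf{Step 4: values with many prime factors.}
Let $\ep=\ep(B,C,\gamma/3)$ be given by Theorem~\ref{thm:tails}. Discard the pairs with $\omega(P_j(n))>\ep\log N/\log\log N$. For such a pair, the $s=\lfloor\ep\log N/(B\log\log N)\rfloor$ smallest prime factors of $P_j(n)$ have product at most $N$. A primitive polynomial has at most $d$ roots modulo each prime. So the number of these pairs is
\[
\ll\frac N{s!}\Bigl(\sum_{p\le N}\frac dp\Bigr)^s=N^{1-\ep/B+o(1)}.
\]

\medskip\noindent\textbf{Step 5: conclusion.}
In total we have discarded $O(N^{1-\nu_0})$ pairs, for some fixed $\nu_0>0$. To bound their contribution, we check that each $a$ equals $a_j(n)$ for only $N^{o(1)}$ values of $n$, including the discarded ones. This is clear except in the real case with $P_j=\pm\prod(x+h_i)$. There we have $n+h_i=e_iy_i^2$ with $e_i\mid a\Delta$, and
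\[
e_1y_1^2-e_2y_2^2=h_1-h_2\ne0.
\]
An equation of this shape, with non-zero coefficients of size $N^{O(1)}$, has $N^{o(1)}$ solutions with $1\le y_1,y_2\le2N$; see \cite[Lemma~3.5]{VW}. The assertion now follows from the divisor bound.

So the discarded part of $S_j$ has $L^2$ norm at most $N^{(1-\nu_0)/2+o(1)}$. Let $\nu=\frac14\min\{\nu_0,\ep\}$. Apply Theorem~\ref{thm:tails} to the surviving parts, divided by $2d$, with $rN$ in place of $N$. Remark~\ref{rem:stable} then gives (a).

For (b), take $r=1$ and $\gamma=1/3$. The formula for the second moment follows from orthogonality on the surviving values. The tail bound follows from (a) if $\|S\|_2^2\ge N^{1-\nu}$, and from \eqref{eq:crude} otherwise.\qed

\section{Chowla's conjecture for polynomials of large height}\label{sec:large}

In this section $f$ is Steinhaus or Rademacher, and all constants depend only on $d$. We prove the following bound.

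\begin{prop}\label{prop:large}
There are constants $A_0$ and $C$ such that, if $P\in\cP_d$, $N\ge3$ and $H=H(P)\ge N^{A_0}$, then
\[
\PP\bigl(|S_P(N)|>C\sqrt{N\log H}\bigr)\le H^{-d-3}.
\]
\end{prop}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
(i) For each $H$ there are $O(H^{d+1})$ pairs $(P,N)$ with $H(P)=H\ge N^{A_0}$. So the probabilities in Proposition~\ref{prop:large} have a finite sum. The other pairs were treated in Section~\ref{sec:moderate}.

(ii) By \eqref{eq:sqfree} and Dickman's theorem, there is an absolute constant $\eta>0$ with the following property. For $\gg H$ values of $h\le H$, there are $\gg N$ integers $n\le N$ such that $n(n+h)$ is square-free and $n+h$ has a prime factor exceeding $H^\eta$. Call such primes large. By Section~\ref{sec:moderate}, we may assume that $N\le H^{\eta/4}$.

Select $\lfloor H^{\eta/4}\rfloor$ of these $h$, one at a time, so that no large prime divides integers in two different windows $(h,h+N]$. This is possible because each selection rules out $O(N^2H^{1-\eta})$ values of $h$. A large prime divides at most one integer of each window, and it divides no $n\le N$. Now condition on $f(p)$ for $p\le H^\eta$. The selected sums $S_{x(x+h)}(N)$ become independent. Each is a constant plus a sum of $n_0\gg N$ independent variables, uniform on the circle or on $\{\pm1\}$.

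Split these variables into $s=\min\{n_0,\lfloor c'\log H\rfloor\}$ blocks of nearly equal size, where $c'>0$ is small. By symmetry and the Paley--Zygmund inequality, the real part of a block sum has a prescribed sign and size $\gg\sqrt{n_0/s}$ with probability $\gg1$. Prescribe the sign of the real part of the constant. Then each selected sum is $\gg\sqrt{n_0s}$ with probability at least $H^{-\eta/8}$. The probability that this fails for all of them is at most $\exp(-H^{\eta/8}/2)$, which is summable over $N\le H$.
\end{proof}

\subsection{Values sharing a large factor with a given integer}

The next lemma replaces the divisor bound. It can be read as a list-size bound for Chinese remainder codes, which were studied in \cite{GRS}.

\begin{lem}\label{lem:list}
Let $P\in\cP_d$, $Q\in\N$, $0<s\le1$ and $\ell\ge2d\log N$. Suppose that
\[
\sum_{q\mid Q}\frac{\Lambda(q)}{q^s}\le\frac\ell{4d},\qquad K\ge\max\Bigl\{1,\frac{2d\log Q}\ell\Bigr\}.
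\]
Then at most $2dK^{1-s}N^s$ integers $n\in[1,N]$ satisfy $\gcd(P(n),Q)\ge e^\ell$.
\end{lem}

\begin{proof}
Put $\ell'=\ell/d$ and fix $b\in\Z$. For $g\mid Q$, let $T(g)$ be the number of $n\le N$ with $g\mid n-b$ and $\gcd(n-b,Q)\ge e^{\ell'}$. We show by downward induction on $g\le N$ that
\[
T(g)\le B(g):=2K^{1-s}(N/g)^s.
\]
By Lemma~\ref{lem:roots}, the case $g=1$ proves the lemma.

If $N/g\le K$, then $T(g)\le2N/g\le B(g)$. Otherwise $B(g)\ge2K$. Each $n$ counted by $T(g)$ has $\log(\gcd(n-b,Q)/g)\ge\ell'/2$. Also, $T(gq)\le1$ when $gq>N$. So the induction hypothesis gives
\[
\frac{\ell'}2T(g)\le\sum_{q\mid Q/g}\Lambda(q)T(gq)\le\frac{\ell'}4B(g)+\log Q.
\]
Hence $T(g)\le B(g)/2+K\le B(g)$.
\end{proof}

To verify the hypothesis we split the sum at $q=M$ and use Chebyshev's estimate. This gives an absolute constant $C_0\ge1$ such that
\begin{equation}\label{eq:cheb}
\sum_{q\mid Q}\frac{\Lambda(q)}{q^s}\le C_0M^{1-s}\qquad\text{if }M\ge\max\{1,\log Q\}\text{ and }0<s\le\frac{19}{20}.
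\end{equation}

\subsection{Proof of Proposition~\ref{prop:large}}

Put
\[
L=\log H,\qquad u=\frac L{\log N},\qquad\theta=u^{-1/4},\qquad\Theta=4d\theta^2L.
\]
We have $L\ge u\ge A_0$, so both $L$ and $u$ may be assumed large. We may also assume that $N\ge L$, since otherwise the trivial bound suffices.

Lagrange interpolation at any $d+1$ integers $n_i\in[1,N]$ gives $H\le(d+1)(N+1)^d\max|P(n_i)|$. So at most $d$ integers $n\le N$ have $|P(n)|<e^{L/2}$, and we discard them. In the Rademacher case we also discard the terms which vanish. The remaining values $a_n=|P(n)|$ lie in $[e^{L/2},e^{2L}]$.

\medskip\noindent\textbf{Step 1: separating values with a large common factor.}
For $n\ne m$, let $w(n,m)=\log\gcd(a_n,a_m)$ if this exceeds $\Theta$, and let $w(n,m)=0$ otherwise. We claim that
\begin{equation}\label{eq:rowsum}
\sum_{m\ne n}w(n,m)\le3d^2L.
\end{equation}
Fix $b\in\Z$ and put $y_m=\gcd(m-b,a_n)$. A product of integers divides their least common multiple times the product of their pairwise greatest common divisors. So any $r\le\lceil\sqrt u\rceil$ distinct integers $m\le N$ satisfy
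\[
\sum\log y_m\le2L+\binom r2\log N\le3L.
\]
Hence fewer than $\lceil\sqrt u\rceil$ of the numbers $\log y_m$ exceed $4L/\sqrt u=\Theta/d$, and these add up to at most $3L$. By Lemma~\ref{lem:roots} with $Q=a_n$, we have $w(n,m)\le d\max_i\log\gcd(m-b_i,a_n)$. This gives \eqref{eq:rowsum}.

Following an argument of Lov\'asz \cite{Lovasz}, partition the indices into $24d^2$ classes so as to minimise the total weight of the pairs inside classes. Moving one index cannot decrease this total. So, by \eqref{eq:rowsum},
\begin{equation}\label{eq:class}
\sum_{\substack{m\ne n\\ m\text{ in the class of }n}}w(n,m)\le L/8\qquad\text{for every }n.
\end{equation}
In particular, the values $a_n$ within a class are distinct, and we identify a class with its set of values.

\medskip\noindent\textbf{Step 2: a moment bound.}
Let $\cB$ be a subset of one class, and let $k\in[L^{1/2},L]$ be even. We consider two settings.
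\begin{enumerate}
\item[(I)] $\Pi$ is the set of all primes, and $s^*=\log k/\log(kL)$.
\item[(II)] $\Pi$ is the set of primes exceeding $L^{10}$, every element of $\cB$ has $\Pi$-part at least $e^{L/4}$, and $s^*=1/4$.
\end{enumerate}
We claim that in both settings
\begin{equation}\label{eq:classmoment}
\Bigl\|\sum_{a\in\cB}f(a)\Bigr\|_k\ll\sqrt{k|\cB|}+k\Bigl(\frac Nk\Bigr)^\alpha,\qquad\alpha=s^*+C_1\Bigl(\frac1{\log L}+\theta\Bigr),
\end{equation}
where $C_1$ does not depend on $A_0$. By Lemma~\ref{lem:moment}, it suffices to show that for $j\le k$ there are $O(k(N/k)^\alpha)^j$ linked $j$-tuples of distinct elements of $\cB$.

Take such a tuple, with table $(g_{il})$, and let $w_{il}$ be the logarithm of the $\Pi$-part of $g_{il}$. Each row of $(w_{il})$ has sum at least $L/4$. By \eqref{eq:class}, its entries of size at most $\Theta$ have sum at least $L/8$.

Give the indices independent uniform labels $x_i\in(0,1)$, and order them by label. Let $Q_i$ be the $\Pi$-part of the product of the entries before the $i$-th, and let $e^{\ell_i}$ be the greatest common divisor of $Q_i$ and the $i$-th entry. Then
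\[
\ell_i\ge\sum_{x_l<x_i,\ w_{il}\le\Theta}w_{il}.
\]
Given $x_i\ge\theta$, this sum has mean at least $x_iL/8$, and its variance is at most $\Theta$ times its mean. By Chebyshev's inequality, $\ell_i<x_iL/16$ has conditional probability at most $32\Theta/(\theta L)=128d\theta$.

Put $m_i=0$ if $x_i<\theta$ or $\ell_i<x_iL/16$, and put $m_i=\lceil\log_2(1/x_i)\rceil$ otherwise. Then $\PP(m_i=0)\le129d\theta$ and $\EE m_i\le2$. By Markov's inequality, with probability at least $1/2$ we have
\begin{equation}\label{eq:pattern}
\begin{gathered}
\sum_im_i\le8j,\qquad\#\{i:m_i=0\}\le516d\theta j,\qquad2^{m_i}\le2/\theta,\\
\ell_i\ge2^{-m_i}L/16\quad\text{whenever }m_i\ge1.
\end{gathered}
\end{equation}
The set of linked tuples is invariant under permutations. So at least half of them, in their given order, satisfy \eqref{eq:pattern} for some non-negative integers $m_i$. There are at most $2^{9j}$ choices for these integers. Fix one, and choose the entries in turn.

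If $m_i=0$, there are at most $N=k(N/k)$ choices. Suppose $m_i=m\ge1$. The integer $Q_i$ is already known, and $\log Q_i\le M:=2kL$. Apply Lemma~\ref{lem:list} with
\[
\ell=2^{-m}L/16\ge u^{3/4}(\log N)/32,\qquad K=64d\,2^mk.
\]
In setting (II) we may take $s=1/4$, since $\sum_{q\mid Q_i}\Lambda(q)q^{-1/4}\le ML^{-5/2}\le1$. In setting (I) we take
\[
s=s^*+\frac{\log(128dC_02^m)}{\log M}.
\]
This is at most $3/4$, because $s^*\le1/2$, $2^m\le2L^{1/4}$ and $M\ge L^{3/2}$. Since $M^{1-s^*}\le2L$, the hypothesis of the lemma follows from \eqref{eq:cheb}. In both settings the number of choices is
\[
\ll2^mk\,(N/k)^{s^*+O(m/\log L)}.
\]
Multiplying these bounds and using \eqref{eq:pattern} proves \eqref{eq:classmoment}.

\medskip\noindent\textbf{Step 3: the case $\log N\le L^{2/3}$.}
Here $\theta\le L^{-1/12}\le1/\log L$. Apply setting (I) to each class. We have
\[
s^*\le\frac12-\frac{\log(L/k)}{4\log L}.
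\]
So we can choose an even $k\asymp L$ with $\log(L/k)\ge8C_1$, and then $\alpha\le1/2$. Summing over the classes gives $\|S_P(N)\|_k\ll\sqrt{NL}$. By Markov's inequality, $\PP(|S_P(N)|>C\sqrt{NL})\le e^{-(d+4)L}$ if $C$ is large enough.

\medskip\noindent\textbf{Step 4: the case $\log N>L^{2/3}$.}
Split each class into the set $\cB_1$ of elements satisfying the condition in (II), and its complement $\cB_2$. For $\cB_1$, setting (II) with $k\asymp L$ gives $\alpha\le1/2$, and we conclude as in Step~3.

Every $a\in\cB_2$ satisfies $\gcd(a,Q)\ge e^{L/4}$, where
\[
Q=\prod_{p\le L^{10}}p^{\lfloor2L/\log p\rfloor},\qquad\log Q\le2L^{11}.
\]
By \eqref{eq:cheb}, Lemma~\ref{lem:list} applies with $\ell=L/4$, $s=19/20$ and $K=16dL^{10}$. Since $L<(\log N)^{3/2}$, it gives $|\cB_2|\le N^{0.96}$. Now use setting (I), with $k$ the least even integer exceeding $L^{1/2}$. Then $\alpha\le2/5$, so the sum over $\cB_2$ has $L^k$ norm at most $N^{0.49}$. It exceeds $\sqrt N$ in absolute value with probability at most
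\[
N^{-k/100}\le\exp(-L^{7/6}/100)\le e^{-(d+4)L}.
\]
There are $O(1)$ classes, so the proposition follows.\qed

\section{Goldbach's conjecture for Random Multiplicative Functions}\label{sec:goldbach}

We now prove Theorem~\ref{thm:goldbach}. At any scale $X\ge N$, the sum $G(N)$ is admissible for the polynomial $x(N-x)$. Proposition~\ref{prop:poly}(b) gives $\sigma_N^2=2S(N)+o(N)$. The elementary square-free sieve gives
\[
\Bigl(\prod_p(1-2/p^2)-o(1)\Bigr)N\le S(N)\le(\kappa+o(1))N.
\]
So Proposition~\ref{prop:poly}(a), at scale $N$, shows that
\begin{equation}\label{eq:onepoint}
\PP\bigl(|G(N)|>t\sigma_N\bigr)\ll\Psi(t)+N^{-3}.
\end{equation}
Call $N$ and $M$ related if $x(N-x)$ and $x(M-x)$ are related at scale $X$. Comparing the distances between the roots, we then have $N/M=|a|/a'$. Thus each $N\le X$ is related to at most $X^{2\gamma}$ integers $M\le X$, and related integers have least common multiple at most $X^{1+\gamma}$.

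\subsection{Distribution and maximal size}

\begin{proof}[Proof of Theorem~\ref{thm:goldbach}\textup{(i)}]
Let $X$ lie on the grid, and let $t\le(1-\ep/2)\sqrt{\beta\log X}$ be a non-negative multiple of $1/\log X$. Apply Lemma~\ref{lem:family}(b), with $\gamma=\ep/10$, to the sums with $X(\log X)^{-11}<N\le X$. By \eqref{eq:onepoint} and Markov's inequality, the smaller $N$ contribute at most $X\Psi(t)/\log X$, except with probability $O((\log X)^{-10})$. There are $O((\log X)^2)$ values of $t$, so the failure probabilities are summable along the grid. The count is monotone in both $X$ and $t$, and $\Psi(t+1/\log X)\sim\Psi(t)$ in this range. The general case follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:goldbach}\textup{(ii)}]
For the upper bound, use \eqref{eq:onepoint} with $t^2=(1+\ep)\beta\log N$, and apply the Borel--Cantelli lemma.

For the lower bound we may assume that $X$ lies on the grid. Consider the multiples $N$ of $\prod_{p\le w}p^2$ in $[(1-\ep)X,X]$. If the constant $w$ is large enough, each of them has $S(N)\ge(\kappa-2\ep)X$. Apply Lemma~\ref{lem:family}(b) to this family, with $t^2=(1-\ep)\beta\log X$ and $\gamma=\ep/5$, and let $\ep\to0$.
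\end{proof}

\subsection{Extreme values}

Related sums need not be asymptotically independent. For example, in the extended Rademacher model every term of $G(N)$ reappears in $G(2N)$. The next lemma shows that this dependence does not affect the extremes.

\begin{lem}\label{lem:related}
There is an absolute constant $c_0>0$ such that the following holds for all sufficiently small fixed $\gamma$. If $\Psi(t)\asymp1/X$, and $X/\log X<N<M\le X$ are related, then
\[
\PP\bigl(|G(N)|>t\sigma_N,\ |G(M)|>t\sigma_M\bigr)\ll X^{-1-c_0}.
\]
\end{lem}

\begin{proof}
Let $Q=\operatorname{lcm}(N,M)$, and let $\tilde f$ be the completely multiplicative function which agrees with $f$ at the primes. Then $G'(N)=\tilde f(Q/N)^2G(N)$ has the same modulus as $G(N)$. It is an admissible sum for $x(Q-x)$ at scale $X^{1+\gamma}$. Its weights are $0$ or $1$, are supported on multiples of $Q/N$, and are invariant under $n\mapsto Q-n$. The same applies to $G'(M)$.

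Let $S_0\le S(N)$ be the number of positions at which both weights equal $1$. Choose a prime $p$ dividing $M/\gcd(N,M)$. A term $f(m)f(M-m)$ with $p\nmid m$ does not occupy such a position. By the square-free sieve, $\gg M$ of these terms are non-zero, uniformly in $p$. Hence $S_0\le(1-c_1)S(M)$ for an absolute constant $c_1>0$.

Let $|\zeta|=1$, with $\zeta=\pm1$ in the real models, and put
\[
Y_\zeta=G'(N)/\sigma_N+\zeta G'(M)/\sigma_M.
\]
Apply Proposition~\ref{prop:poly}(b) to $\frac12\min\{\sigma_N,\sigma_M\}Y_\zeta$. Its error terms are negligible when $\gamma$ is small, and we obtain
\[
\|Y_\zeta\|_2^2\le2+\frac{2S_0}{\sqrt{S(N)S(M)}}+o(1)\le2+2\sqrt{1-c_1}+o(1).
\]
The right-hand side is bounded away from $4$. On the event in the lemma, $|Y_\zeta|\ge(2-c_2)t$ for some $\zeta$ in a fixed finite set, where $c_2>0$ can be made as small as we wish. The tail bound in Proposition~\ref{prop:poly}(b) shows that this has probability $\ll\Psi((1+c_3)t)+X^{-2}$, for an absolute constant $c_3>0$. Since $t^2\sim\beta\log X$, the lemma follows.
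\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:goldbach}\textup{(iii)}]
Call $N$ \emph{extreme} if $|G(N)|>t\sigma_N$. No $N\le t$ is extreme, since $|G(N)|<N$ and $\sigma_N^2$ is an integer. So, by \eqref{eq:onepoint}, with probability $1-o(1)$ there is no extreme $N\le X/\log X$. Let $Y$ be the number of extreme $N$ in $(X/\log X,X]$. It suffices to show that the $r$-th factorial moment of $Y$ tends to $y^r$, for each fixed $r$.

Choose $\gamma<c_0/(20r)$, small enough for Lemma~\ref{lem:related}. Let $Y_s$ be the number of ordered $s$-tuples of pairwise unrelated extreme integers in $(X/\log X,X]$. By Proposition~\ref{prop:poly}(a), $\EE Y_s\to y^s$ for every fixed $s$.

Let $\cE$ be the event that two distinct related integers in this range are both extreme. By Lemma~\ref{lem:related}, $\PP(\cE)\ll X^{2\gamma-c_0}\le X^{-c_0/2}$. Outside $\cE$ we have $Y(Y-1)\cdots(Y-r+1)=Y_r$.

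Finally, let $Y^*$ be the largest size of a pairwise unrelated set of extreme integers in the range. Then $Y\le X^{2\gamma}Y^*$ and $\EE(Y^*)^{2r}\ll1+\EE Y_{2r}\ll1$. By the Cauchy--Schwarz inequality,
\[
\EE\bigl[Y^r\mathbf 1_\cE\bigr]\ll X^{2r\gamma-c_0/4}=o(1).
\]
Hence the $r$-th factorial moment of $Y$ is $y^r+o(1)$, as required.
\end{proof}

\begin{thebibliography}{MSSX}

\bibitem[BNR]{BNR} J. Benatar, A. Nishry and B. Rodgers, \emph{Moments of polynomials with random multiplicative coefficients}, Mathematika 68 (2022), 191--216.

\bibitem[BP]{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.

\bibitem[BWX]{BWX} R. de la Bret\`eche, V. Y. Wang and M. W. Xu, \emph{Random multiplicative functions and making squares from polynomial values}, arXiv:2607.06398.

\bibitem[CS]{CS} J. Chinis and B. Shala, \emph{Random Chowla's conjecture for Rademacher multiplicative functions}, arXiv:2409.05952.

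\bibitem[Cho]{Chowla} S. Chowla, \emph{The Riemann Hypothesis and Hilbert's Tenth Problem}, Gordon and Breach, 1965.

\bibitem[Ext]{Extremes} \emph{Extremes of exponential sums with random multiplicative coefficients}, preprint, arXiv:2612.48421.

\bibitem[GRS]{GRS} O. Goldreich, D. Ron and M. Sudan, \emph{Chinese remaindering with errors}, IEEE Trans. Inform. Theory 46 (2000), 1330--1338.

\bibitem[Har]{Harper} A. J. Harper, \emph{Moments of random multiplicative functions, II: High moments}, Algebra Number Theory 13 (2019), 2277--2321.

\bibitem[KSX]{KSX} O. Klurman, I. D. Shkredov and M. W. Xu, \emph{On the random Chowla conjecture}, Geom. Funct. Anal. 33 (2023), 749--777.

\bibitem[Lov]{Lovasz} L. Lov\'asz, \emph{On decomposition of graphs}, Studia Sci. Math. Hungar. 1 (1966), 237--238.

\bibitem[Man]{Mangerel} A. P. Mangerel, \emph{On a Goldbach-type problem for the Liouville function}, Int. Math. Res. Not. (2024).

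\bibitem[MS]{MS} C. Mauduit and A. S\'ark\"ozy, \emph{On finite pseudorandom binary sequences I: Measure of pseudorandomness, the Legendre symbol}, Acta Arith. 82 (1997), 365--377.

\bibitem[MSSX]{MSSX} M. Munsch, I. E. Shparlinski, Y.-C. Sun and Y. Xiao, \emph{Square products, moments of quadratic character sums and random multiplicative functions over short intervals}, arXiv:2604.23661.

\bibitem[Ope]{OpenAI} OpenAI, \emph{Ordinary two-point correlations of multiplicative functions}, preprint, September 2026.

\bibitem[Pyl]{Pylaiev} I. Pylaiev, \emph{Random Chowla and Goldbach conjectures}, arXiv:2611.14579.

\bibitem[Sch]{Schmidt} K.-U. Schmidt, \emph{The correlation measures of finite sequences: limiting distributions and minimum values}, arXiv:1404.0172.

\bibitem[ST]{ST} M. Schulte and C. Th\"ale, \emph{Cumulants on Wiener chaos: moderate deviations and the fourth moment theorem}, arXiv:1410.7964.

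\bibitem[Sha]{Shala} B. Shala, \emph{Large fluctuations of sums of a random multiplicative function}, arXiv:2602.20086.

\bibitem[SX]{SX} K. Soundararajan and M. W. Xu, \emph{Central limit theorems for random multiplicative functions}, arXiv:2212.06098.

\bibitem[Tao]{Tao} T. Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi 4 (2016), e8.

\bibitem[Tia]{Tian} C. Tian, \emph{A Goldbach-type problem for random multiplicative functions}, arXiv:2611.29521.

\bibitem[VW]{VW} R. C. Vaughan and T. D. Wooley, \emph{Further improvements in Waring's problem}, Acta Math. 174 (1995), 147--240.

\bibitem[WX]{WX} V. Y. Wang and M. W. Xu, \emph{Paucity phenomena for polynomial products}, Bull. Lond. Math. Soc. 56 (2024).

\end{thebibliography}

\end{document}
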